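\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of Kaplan's theorem on multiplicative\\ preprojective algebras of Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaplan proved that the multiplicative and additive preprojective algebras of an ADE Dynkin quiver are isomorphic over a commutative ring exactly when the bad primes are invertible. We give a short, self-contained proof that needs no computer. Three identities, read off from one fifth power, show that the arrow ideal of the additive algebra is nilpotent and that it consists of sums of commutators once the bad primes are inverted. Nilpotence passes to the multiplicative algebra by taking differences of three involutions. The isomorphism is then built one degree at a time, by the same recursion in every type. In bad characteristic, one explicit trace rules it out.
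\end{abstract}

\section{Introduction}

Let $Q$ be an ADE Dynkin quiver and $R$ a commutative ring. The preprojective algebra $\Pi_R(Q)$ is defined by requiring a sum to vanish at each vertex. The multiplicative preprojective algebra $\Lambda_R(Q)$ of Crawley-Boevey and Shaw \cite{CBS06}, here with parameter $q=1$, requires instead that a product be the identity. Shaw showed that the two algebras differ for $D_4$ in characteristic $2$ \cite[Lemma 5.2.1]{Shaw05}, and Crawley-Boevey showed by monodromy that they always agree over $\mathbb{C}$ \cite[Corollary 1]{CB13}. Kaplan \cite{Kaplan21} settled the general case in terms of the following primes.

\begin{defn}
The \emph{bad} primes for $Q$ are $2$ in type D; $2$ and $3$ for $E_6$ and $E_7$; and $2$, $3$ and $5$ for $E_8$. Type A has none.
\end{defn}

For an $R$-algebra $A$, let $[A,A]$ be the span of the commutators, and let $\HH_0(A):=A/[A,A]$.

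\begin{thm}\label{thm:main}
For an ADE Dynkin quiver $Q$ and a commutative ring $R$, the following are equivalent:
\begin{itemize}
\item[(1)] every bad prime for $Q$ is invertible in $R$;
\item[(2)] every path of positive length lies in $[\Pi_R(Q),\Pi_R(Q)]$;
\item[(3)] $\Lambda_R(Q)\cong\Pi_R(Q)$ as $R$-algebras.
\end{itemize}
When they fail, the $R$-modules $\HH_0(\Lambda_R(Q))$ and $\HH_0(\Pi_R(Q))$ are not isomorphic.
\end{thm}

The equivalence of (1) and (3), with the last sentence, is Kaplan's theorem. He writes down an isomorphism separately for $D_n$, $E_6$, $E_7$ and $E_8$, and checks the last two in Magma. His obstruction in characteristic $5$ is also computer-assisted. The aim of this paper is a proof that can be checked entirely by hand.

Two observations make this possible. First, the relevant part of $\Pi_R(Q)$ in type E is generated by elements $x,y$ with $x^2=y^3=(x+y)^5=0$. Written in terms of $u=xy$ and $v=xy^2$, these relations eliminate any two occurrences of $v$ from a word (Lemma~\ref{lem:uv}). This gives both nilpotence and condition (2). Second, the multiplicative relation can be encoded by three involutions $s_1,s_2,s_3$ whose pairwise products are unipotent. The differences $s_1-s_2$ and $s_2-s_3$ then satisfy the \emph{additive} relations. Hence nilpotence for $\Lambda_R(Q)$ needs no further calculation (Proposition~\ref{prop:nilpotent}).

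\bigskip
\noindent\textbf{Earlier work}

Malkin, Ostrik and Vybornov proved that (1) implies (2) over a field \cite[Theorem 1.4]{MOV06}. Schedler determined $\HH_0(\Pi_{\mathbb{Z}}(Q))$ completely, using Gr\"obner calculations in type E \cite[Theorem 13.1.1]{Schedler16}. Treating the multiplicative relation as a deformation of the additive one is due, in the dg setting, to Etg\"u and Lekili \cite[Theorem 13]{EL17}; see also \cite[Section 5]{LU21}. Kaplan \cite[Section 6.1]{Kaplan21} and Liu and Wang \cite[Proposition 3.2]{LW23} identify the group governing this deformation with $\HH_0$ of the preprojective algebra. Combined with \cite{MOV06} or \cite{Schedler16}, this gives a second known route from (1) to (3), with the computation of $\HH_0$ taken as input. Our recursion in Section~\ref{sec:iso} is an elementary form of that deformation argument.

From \cite{Kaplan21} we take the reduction to words at the central vertex, the use of $\HH_0$ as an obstruction, the three obstructing cycles, and the associated graded argument at the end of Section~\ref{sec:iso}. Over a field, nilpotence for the multiplicative algebra follows from \cite[Theorem 3.1.1]{Shaw05} and \cite[Lemma 5.1]{CBS06}. Adjoining three involutions is an idea of Etingof and Rains \cite[Section 2]{ER05}, who use it to find spanning sets indexed by Coxeter groups. We do not know of an earlier use of their differences to compare the two algebras.

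\bigskip
\noindent\textbf{Literature and computer independence}

The proof below invokes none of the results just mentioned, and it uses no Gr\"obner basis or machine calculation. We do not reprove the other results of \cite{Kaplan21}, such as the closed formulas for the isomorphisms or the full determination of $\HH_0(\Lambda_R(Q))$.

\bigskip
\noindent\textbf{Organization of the paper}

Section~\ref{sec:background} presents both algebras as quotients of one path algebra and disposes of type A. Section~\ref{sec:nilpotence} shows that long paths vanish. Section~\ref{sec:HH} proves that (1) implies (2) and gives the obstruction in bad characteristic. Section~\ref{sec:iso} proves that (2) implies (3).

\section{Background}\label{sec:background}

Let $Q_0$ and $Q_1$ be the sets of vertices and arrows, and $s,t$ the source and target maps. The double $\overline{Q}$ has a reverse arrow $a^*$ for each $a\in Q_1$, and we set $a^{**}=a$. Paths are composed from left to right, and $e_i$ is the trivial path at $i$. For a quotient $A$ of the path algebra $R\overline{Q}$, let $A^{\geq d}$ be the span of the paths of length at least $d$.

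\begin{defn}
The \emph{preprojective algebra} $\Pi=\Pi_R(Q)$ is the quotient of $R\overline{Q}$ by
\[
r_{\mathrm{add}}:=\sum_{a\in Q_1}[a,a^*].
\]
The \emph{multiplicative preprojective algebra} $\Lambda=\Lambda_R(Q)$ is obtained from $R\overline{Q}$ by inverting all $1+aa^*$, for $a\in\overline{Q}_1$, and imposing
\[
\prod_{a\in\overline{Q}_1}(1+aa^*)^{\pm1}=1.
\]
Here the exponent is $+1$ exactly when $a\in Q_1$, and the product is taken in some chosen order.
\end{defn}

We regard $Q$ as a star with central vertex $0$. It has one arm in type A and three arms otherwise.

\begin{rem}\label{rem:choices}
Neither the orientation nor the order matters \cite[Theorem 1.4]{CBS06}, and the substitutions that show this work over any $R$. To reverse an arrow, replace the pair $(a,a^*)$ by $(a^*,-a)$ in $\Pi$, and by $(a^*,-(1+aa^*)^{-1}a)$ in $\Lambda$. So we orient all arrows towards $0$. Only the cyclic order of the factors at each vertex affects the relation, so the only choice is at a vertex with three incoming arrows $a,b,c$. There, the substitution $c\mapsto c(1+b^*b)^{-1}$, $c^*\mapsto(1+b^*b)c^*$ passes from one cyclic order to the other.
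\end{rem}

Consider an arm with $\ell$ vertices, counting the center:
\[
0\xleftarrow{\ c_1\ }1\xleftarrow{\ c_2\ }\cdots\xleftarrow{\ c_{\ell-1}\ }\ell-1.
\]
At its noncentral vertices, the relations of $\Pi$ and of $\Lambda$ both read
\begin{equation}\label{eq:arm}
c_ic_i^*=c_{i+1}^*c_{i+1}\quad(1\leq i<\ell-1),\qquad c_{\ell-1}c_{\ell-1}^*=0.
\end{equation}
Let $P$ be the quotient of $R\overline{Q}$ by the relations \eqref{eq:arm} for all arms.

\begin{lem}\label{lem:arm}
In $P$, the paths contained in an arm with $\ell$ vertices have the following properties.
\begin{itemize}
\item[(a)] Those of length at least $2\ell-1$ vanish.
\item[(b)] Those of length $2d$ from $0$ to $0$ equal $(c_1^*c_1)^d$. In particular $(c_1^*c_1)^\ell=0$.
\item[(c)] Those which are cycles of positive length lie in $[P,P]$.
\end{itemize}
\end{lem}

\begin{proof}
Call $c_i^*$ an outward step and $c_i$ an inward step. The relations \eqref{eq:arm} move an outward step in front of an inward one, or else kill the path. So a path that starts at $i$ and has $d$ outward steps is zero if $i+d\geq\ell$. Otherwise it equals the path with the same endpoints that takes its $d$ outward steps first. This gives (a) and (b).

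A nonzero cycle of positive length at $i$ therefore equals one that begins with an outward step. Moving that step to the end gives, modulo $[P,P]$, a cycle at $i+1$. Repeating, we reach zero, at the latest at vertex $\ell-1$.
\end{proof}

By (a), each $1+aa^*$ is already invertible in $P$. Hence both $\Pi$ and $\Lambda$ are obtained from $P$ by imposing the relation at $0$. In type A this relation is $c_1^*c_1=0$ for both. So $\Lambda=\Pi$, and Theorem~\ref{thm:main} follows from (c), since a path that is not a cycle is its own commutator with a vertex.

\medskip
\noindent\underline{Notation:} From now on $Q$ has three arms, with $2$, $m$ and $n$ vertices, where
\[
m=2,\ n\geq2\quad\text{for }D_{n+2},\qquad\qquad m=3,\ n\in\{3,4,5\}\quad\text{for }E_{n+3}.
\]
Let $a,b,c$ be the arrows of these arms that end at $0$, and put $\alpha=a^*a$, $\beta=b^*b$, $\gamma=c^*c$. In expressions involving these elements, $1$ stands for $e_0$. Then $\alpha^2=\beta^m=\gamma^n=0$ in $P$, and by Remark~\ref{rem:choices} we may take
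\begin{equation}\label{eq:central}
\Pi=P/(\alpha+\beta+\gamma),\qquad \Lambda=P/\big((1+\alpha)(1+\beta)(1+\gamma)-1\big).
\end{equation}

Cut a path at its visits to $0$ and apply Lemma~\ref{lem:arm}(b). We see that it either lies in one arm or equals $fwg$, where $f$ and $g$ each lie in one arm and $w$ is a word in $\alpha,\beta,\gamma$. In both $\Pi$ and $\Lambda$, the element $\gamma$ is a polynomial in $\alpha,\beta$ without constant term. Parts (a) and (c) of the lemma now give the following.

\begin{cor}\label{cor:reduce}
Let $A$ be $\Pi$ or $\Lambda$.
\begin{itemize}
\item[(a)] If all sufficiently long words in $\alpha,\beta$ vanish in $A$, then $A^{\geq N}=0$ for some $N$.
\item[(b)] Modulo $[A,A]$, the ideal $A^{\geq1}$ is spanned by the nonempty words in $\alpha,\beta$.
\end{itemize}
\end{cor}

The algebra $\Pi=\bigoplus_d\Pi_d$ is graded by path length. The two relations in \eqref{eq:central} have the same lowest-order part, so there is a graded surjection fixing the vertices and arrows,
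\begin{equation}\label{eq:pi}
\pi:\Pi\longrightarrow\gr\Lambda:=\bigoplus_d\Lambda^{\geq d}/\Lambda^{\geq d+1}.
\end{equation}

\section{Nilpotence}\label{sec:nilpotence}

We first study elements $x,y$ of an arbitrary ring $S$ that satisfy
\begin{equation}\label{eq:xy}
x^2=y^m=(x+y)^n=0,
\end{equation}
as $\alpha,\beta$ do in $\Pi$. Put $u=xy$ and $v=xy^2$, and write $f\equiv g$ if $f-g\in xSx$. Since $x^2=0$, such congruences may be multiplied on either side by $u$ or $v$.

\begin{lem}\label{lem:uv}
In type E we have $u^2v+uvu+vu^2=0$ and
\begin{equation}\label{eq:vuv}
vu^jv\equiv\epsilon_ju^{j+3}\qquad(j\geq0),
\end{equation}
where $\epsilon_j=-1,1,0$ according as $j$ is $0,1,2$ modulo $3$. Hence every word in $u,v$ is congruent to an integer multiple of a word $u^i$ or $u^ivu^j$ having the same length in $x,y$.
\end{lem}

\begin{proof}
We have $x^2=y^3=(x+y)^5=0$. The words of length $5$ that begin with $y$ and contain neither $x^2$ nor $y^3$ are $yxyxy$, $y^2xy^2$, $yxy^2x$ and $y^2xyx$. Thus
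\[
0=x(x+y)^5=u^3+v^2+(uv+vu)x.
\]
Multiply on the right by $y$ and by $y^2$, using $uy=v$ and $vy=0$. We obtain the three identities
\[
v^2\equiv-u^3,\qquad u^2v+uvu+vu^2=0,\qquad (uv+vu)v=0.
\]
The first is \eqref{eq:vuv} for $j=0$. The other two give
\[
vuv=-uv^2\equiv u^4,\qquad vu^2v=-u^2v^2-u(vuv)\equiv u^5-u^5=0.
\]
These are the cases $j=1,2$. The general case follows because $vu^3\equiv-v^3\equiv u^3v$.
\end{proof}

\begin{lem}\label{lem:words}
If $x,y$ satisfy \eqref{eq:xy}, then all sufficiently long words in $x,y$ vanish.
\end{lem}

\begin{proof}
In type D every nonzero word alternates, and $x(x+y)^n=0$ is the alternating word of length $n+1$ that begins with $x$.

In type E we have $u^8\equiv v^2u^2v^2=v(vu^2v)v\equiv0$. By Lemma~\ref{lem:uv}, every sufficiently long word in $u,v$ therefore lies in $xSx$. It becomes zero when one more letter $u$ or $v$ is appended. Finally, every nonzero word in $x,y$ has the form $y^iwx^j$, with $i\leq2$, $j\leq1$ and $w$ a word in $u,v$.
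\end{proof}

\begin{prop}\label{prop:nilpotent}
There is an $N$ such that $\Pi^{\geq N}=0$ and $\Lambda^{\geq N}=0$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:reduce}(a) it suffices to kill long words in $\alpha,\beta$. In $\Pi$ this is Lemma~\ref{lem:words}.

In $e_0\Lambda e_0$ put $X=1+\alpha$, $Y=1+\beta$ and $Z=1+\gamma$, so that $XYZ=1$. The ring $S$ of $2\times2$ matrices over $e_0\Lambda e_0$ contains the involutions
\[
s_1=\begin{pmatrix}0&X\\X^{-1}&0\end{pmatrix},\qquad
s_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
s_3=\begin{pmatrix}0&Y^{-1}\\Y&0\end{pmatrix}.
\]
Their products are
\[
s_1s_2=\diag(X,X^{-1}),\qquad s_2s_3=\diag(Y,Y^{-1}),\qquad s_1s_3=\diag(Z^{-1},X^{-1}ZX).
\]
Hence $(s_1s_2-1)^2=(s_2s_3-1)^m=(s_1s_3-1)^n=0$. If $g=s_is_j$, then
\[
s_i-s_j=(g-1)s_j,\qquad (s_i-s_j)^2=-(g-1)^2g^{-1},
\]
so $(s_i-s_j)^d\in(g-1)^dS$ for all $d$. It follows that
\[
x:=s_1-s_2,\qquad y:=s_2-s_3
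\]
satisfy \eqref{eq:xy}. By Lemma~\ref{lem:words}, all words in $x,y$ of some length $M$ vanish.

The equations $(s_2+x)^2=(s_2-y)^2=1$ say that
\[
s_2x=-xs_2,\qquad s_2y=-ys_2+y^2.
\]
So in any word in $x,y,s_2$ we can move $s_2$ to the right without lowering the number of letters $x,y$ in any term. Every product of $M$ factors taken from
\[
xs_2=\diag(\alpha,X^{-1}-1),\qquad -s_2y=\diag(\beta,Y^{-1}-1)
\]
is therefore zero. The upper left entries of these products are, respectively, all the words of length $M$ in $\alpha,\beta$.
\end{proof}

\section{Zeroth Hochschild homology}\label{sec:HH}

Write $\tr f$ for the class of $f$ in $\HH_0(\Pi)$ or $\HH_0(\Lambda)$, and now let $u=\alpha\beta$ and $v=\alpha\beta^2$. In both algebras, Lemma~\ref{lem:arm}(c) gives
\begin{equation}\label{eq:powers}
\tr\alpha^j=\tr\beta^j=\tr\gamma^j=0\qquad(j\geq1).
\end{equation}
A word that involves both $\alpha$ and $\beta$ can be rotated to begin with $\alpha$ and end with $\beta$. It is then zero or a word in $u,v$.

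\subsection{Good characteristic}

\begin{prop}\label{prop:good}
If the bad primes are invertible in $R$, then $\Pi^{\geq1}\subset[\Pi,\Pi]$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:reduce}(b), we must show that $\tr w=0$ for every nonempty word $w$ in $u,v$. By \eqref{eq:powers} we have $\tr(\alpha+\beta)^j=0$ for $j\geq1$. In type D, $v=0$ and $0=\tr(\alpha+\beta)^{2d}=2\tr u^d$, which finishes the proof.

In type E, apply Lemma~\ref{lem:uv} to $(x,y)=(\alpha,\beta)$. Congruent elements have the same trace, since $\tr(\alpha f\alpha)=\tr(\alpha^2f)=0$. So it suffices to show that each of the classes $\tr u^d$ ($d\geq1$) and $\tr u^dv$ ($d\geq0$) is killed by a bad prime.

In the expansion of $\tr(\alpha+\beta)^j$, each cyclic word occurs once for each of its distinct rotations. For $j=2,3,4,5,6$ this gives
\[
2\tr u=0,\qquad 3\tr v=0,\qquad 2\tr u^2=0,\qquad 5\tr uv=0,\qquad 2\tr u^3+3\tr v^2=0.
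\]
As $v^2\equiv-u^3$, the last equation says that $\tr u^3=0$. For $E_6$ and $E_7$, where $5$ is not bad, we also have $(\alpha+\beta)^4=0$, and so
\[
0=\tr\big(\alpha(\alpha+\beta)^4\big)=\tr(uv+vu)=2\tr uv.
\]

For $d\geq2$, multiplying $u^2v+uvu+vu^2=0$ by $u^{d-2}$ gives $3\tr u^dv=0$.

For $d\geq4$, write $d-3=i+j$ with $i,j\geq0$ distinct modulo $3$; one of $i=0$ and $i=1$ works. By \eqref{eq:vuv},
\[
\epsilon_j\tr u^d=\tr(u^ivu^jv)=\tr(u^jvu^iv)=\epsilon_i\tr u^d.
\]
Since $\epsilon_i-\epsilon_j\in\{\pm1,\pm2\}$, we get $2\tr u^d=0$.
\end{proof}

\subsection{Bad characteristic}

For a bad prime $p$, we use the cycle $w_p$ of length $2p$ from \cite[Section 4]{Kaplan21}, up to rotation:
\[
w_2=u,\qquad w_3=v,\qquad w_5=uv.
\]

\begin{lem}\label{lem:mult}
In $\HH_0(\Lambda)$ we have $\tr u=\tr v=0$ and $3\tr uv=-\tr u^3$.
\end{lem}

\begin{proof}
The element $\delta:=\alpha+\beta+u=(1+\gamma)^{-1}-1$ is a polynomial in $\gamma$ without constant term. Also $\gamma=(1-\beta+\beta^2)(1-\alpha)-1$. Expanding, and using \eqref{eq:powers} and $\alpha^2=\beta^3=0$, we find
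\begin{align*}
0=\tr\delta&=\tr u,\\
0=\tr\gamma&=\tr u-\tr v,\\
0=\tr\delta^2&=2\tr u+2\tr v+\tr u^2,\\
0=\tr\delta^3&=3\tr v+3\tr u^2+3\tr uv+\tr u^3.
\end{align*}
The first three equations give $\tr u=\tr v=\tr u^2=0$, and the fourth gives the remaining claim.
\end{proof}

\begin{lem}\label{lem:add}
If $R=k$ is a field of bad characteristic $p$, then $\tr w_p\neq0$ in $\HH_0(\Pi)$.
\end{lem}

\begin{proof}
Regard $w_p$ as the word $xy$, $xy^2$ or $xyxy^2$ in the free algebra $k\langle x,y\rangle$, and put $z=-x-y$. Let $\sigma:k\langle x,y\rangle\to k$ add up the coefficients of the $p$ distinct rotations of $w_p$. Then $\sigma$ kills commutators and is supported in degree $p$. It kills all powers of $x$, $y$ and $z$, because $\sigma(z^p)=\pm p=0$. It also kills the ideal $(x^2,y^m,z^n)$. Indeed, no rotation of $w_p$ contains $x^2$ or $y^m$; and $n\geq p$, so the degree $p$ part of $(z^n)$ lies in $kz^p$.

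Define a linear map $\tau:k\overline{Q}\to k$ as follows. Given a cycle of positive length that visits $0$, rotate it to start at $0$ and cut it at every visit to $0$. Replace each piece of length $2d$ by $x^d$, $y^d$ or $z^d$, according to its arm, and apply $\sigma$ to the product. Send all other paths to zero. Then $\tau$ is invariant under rotation of cycles, so it kills commutators. It also vanishes on every cycle contained in one arm.

To show that $\tau$ descends to $\Pi$, it is now enough to check that $\tau(\rho f)=0$, where $\rho$ is the relation at a vertex $i$ and $f$ is a path from $i$ to $i$. For $i=0$ this holds because $x+y+z=0$. Let $i\neq0$ lie in an arm with $\ell$ vertices. If $f$ avoids $0$, all terms of $\rho f$ lie in that arm and there is nothing to prove. Otherwise, in each term of $\rho f$, consider the stretch that runs cyclically from the last visit of $f$ to $0$, through the two inserted arrows, to the first visit of $f$ to $0$. It stays in the arm, and its length $2d$ is the same for each term. So it contributes the $d$th power of the letter of that arm. If $i<\ell-1$, the two terms cancel. If $i=\ell-1$, there is one term. Its stretch reaches the end of the arm and later takes another outward step, so $d\geq\ell$, and the product lies in $(x^2,y^m,z^n)$.

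Thus $\tau$ factors through $\HH_0(\Pi)$, and $\tau(w_p)=1$.
\end{proof}

\begin{cor}\label{cor:bad}
If some bad prime $p$ is not invertible in $R$, then $\HH_0(\Lambda)\ncong\HH_0(\Pi)$ as $R$-modules. In particular $\Lambda\ncong\Pi$.
\end{cor}

\begin{proof}
Both modules commute with base change. Reducing modulo a maximal ideal that contains $p$, we may assume that $R$ is a field of characteristic $p$. Both modules are then finite-dimensional, by Proposition~\ref{prop:nilpotent}.

Let $F^d$ be the image of $\Lambda^{\geq d}$ in $\HH_0(\Lambda)$; it is zero for large $d$. The map \eqref{eq:pi} induces surjections $\HH_0(\Pi)_d\to F^d/F^{d+1}$. For $d=2p$, the class $\tr w_p$ is nonzero by Lemma~\ref{lem:add}. It maps to zero by Lemma~\ref{lem:mult}, where for $p=5$ we use $\tr u^3\in F^{12}$. Summing over $d$ gives $\dim\HH_0(\Lambda)<\dim\HH_0(\Pi)$.
\end{proof}

\section{Construction of isomorphisms}\label{sec:iso}

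By \eqref{eq:central}, we have $\Lambda=R\overline{Q}/(r)$, where
\[
r:=r_{\mathrm{add}}-(\alpha\beta+\alpha\gamma+\beta\gamma+\alpha\beta\gamma).
\]
As in \cite{Kaplan21}, call an $R$-algebra map $\phi:R\overline{Q}\to\Pi$ \emph{unitriangular} if it fixes the vertices and $\phi(g)\in g+\Pi^{\geq2}$ for every arrow $g$ of $\overline{Q}$.

\begin{prop}\label{prop:iso}
If $\Pi^{\geq1}\subset[\Pi,\Pi]$, then $\Lambda\cong\Pi$ as $R$-algebras.
\end{prop}

\begin{proof}
\underline{Step 1}: Some unitriangular map kills $r$.

The quotient map is unitriangular and sends $r$ into $\Pi^{\geq4}$. Suppose that $\phi$ is unitriangular and $\phi(r)\in\Pi^{\geq d}$, with $d\geq4$. Let $f\in\bigoplus_ie_i\Pi_de_i$ be the degree $d$ part of $\phi(r)$. By hypothesis $f\in[\Pi,\Pi]$.

The identity $[gg',h]=[g,g'h]+[g',hg]$ shows that $[\Pi,\Pi]$ is spanned by the elements $[g,h]$ with $g$ a vertex or an arrow and $h$ a path. Projection onto $\bigoplus_ie_i\Pi e_i$ kills such an element unless $g$ is an arrow and $h$ runs from $t(g)$ to $s(g)$, in which case it fixes it. Therefore
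\[
f=\sum_{g\in Q_1}\big([h_g,g^*]+[g,h_{g^*}]\big)
\]
for some elements $h_g\in e_{s(g)}\Pi_{d-1}e_{t(g)}$, indexed by $g\in\overline{Q}_1$.

Define a unitriangular map $\phi'$ by $\phi'(g)=\phi(g)-h_g$. Modulo $\Pi^{\geq d+1}$, passing from $\phi$ to $\phi'$ changes the image of $r_{\mathrm{add}}$ by $-f$, and does not change the image of any path of length at least $3$. Hence $\phi'(r)\in\Pi^{\geq d+1}$. Since $\Pi^{\geq N}=0$, after finitely many steps we reach a unitriangular map that kills $r$.

\medskip
\noindent\underline{Step 2}: The induced map $\psi:\Lambda\to\Pi$ is an isomorphism.

The composite
\[
\Pi\xrightarrow{\ \pi\ }\gr\Lambda\xrightarrow{\ \gr\psi\ }\gr\Pi=\Pi
\]
fixes the vertices and arrows, so it is the identity. As $\pi$ is surjective, $\gr\psi$ is bijective. Both filtrations are finite by Proposition~\ref{prop:nilpotent}, so $\psi$ is bijective.
\end{proof}

\begin{exam}
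For $D_4$ we have $\alpha\beta=-\beta\alpha$ in $\Pi$, and the first error term is
\[
f=-\alpha\beta=-\tfrac12\big([a^*,a\beta]+[a,\beta a^*]\big).
\]
The recursion stops after one step, with $a\mapsto a-\frac12a\beta$ and $a^*\mapsto a^*+\frac12\beta a^*$. This is Shaw's isomorphism, as recorded in \cite[Section 5]{Kaplan21}.
\end{exam}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Type A was treated in Section~\ref{sec:background}. In types D and E, (1) implies (2) by Proposition~\ref{prop:good}, and (2) implies (3) by Proposition~\ref{prop:iso}. Corollary~\ref{cor:bad} shows that (3) implies (1), and proves the last assertion.
\end{proof}

\end{document}
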